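\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\lk}{\operatorname{lk}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}

\title{Extremal Betti Numbers of Complexes without Large Missing Faces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\theta_d$ be the exponential growth rate of the largest total Betti number of a simplicial complex on $n$ vertices whose missing faces have at most $d$ vertices. Flag complexes are the case $d=2$, where $\theta_2=4^{1/5}$. Adamaszek conjectured in 2011 that joins of certain skeleta of simplices are extremal for every $d$. This would give $2-\theta_d=\Theta(\log d/d)$, whereas his upper bound is exponentially close to $2$. We prove that
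\[2e^{-\pi^2/(4d)}\le\theta_d\le 2^{1-1/d}\qquad\text{for all } d\ge2.\]
Hence $2-\theta_d=\Theta(1/d)$. The conjecture is false, and for large $d$ no join of skeleta attains the extremal rate. The upper bound is a special case of an inequality for the Poincar\'e polynomial, and the lower bound comes from random complexes.

We also consider minimal free resolutions of squarefree monomial ideals generated in degree at most $d$. The growth rate of their largest total rank is $3-\Theta(1/d)$, and for $d=2$ it is exactly $1794^{1/9}$.
\end{abstract}

\section{Introduction}
\label{sec:intro}
A simplicial complex is determined by its \emph{missing faces}, the minimal vertex sets that are not simplices. In many complexes of interest these are small. They are edges in a flag complex, such as a Vietoris--Rips complex. They have at most $d$ vertices in the nerve of a family with Helly number $d$, and in the independence complex of a $d$-uniform hypergraph. It is natural to ask how much homology is compatible with such a local description.

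Write $b(K)$ for the sum of the reduced Betti numbers of $K$, and $\FF(n,d)$ for the class of complexes on $n$ vertices whose missing faces have at most $d$ vertices. We study
\[\theta_d\coloneqq\lim_{n\to\infty}\ \max_{K\in\FF(n,d)}b(K)^{1/n}.\]
With no restriction on the missing faces the growth rate is $2$ \cite{BK}. For flag complexes the extremal examples are complete multipartite, and $\theta_2=4^{1/5}$ \cite{Kozlov,Adamaszek}. For general $d$, Adamaszek \cite[Example 6.7 and Theorem 5.2]{Adamaszek} proved that
\begin{equation}\label{eq:old}
c_d\coloneqq\binom{2d}{d-1}^{1/(2d+1)}\le\theta_d\le t_d,
\end{equation}
where $t_d\in(1,2)$ solves $x^d=1+x+\dots+x^{d-1}$. These bounds are far apart. The difference $2-c_d$ has order $\log d/d$, while $2-t_d=t_d^{-d}$ is exponentially small. He proposed that the lower bound is the truth.

\begin{conjecture}[{\cite[Conjecture 7.1]{Adamaszek}}]\label{conj:A}
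Every $K\in\FF(n,d)$ satisfies $b(K)\le c_d^{\,n}$.
\end{conjecture}

We show that neither side of \eqref{eq:old} has the correct order, and we determine that order.

\begin{theorem}\label{thm:main}
For every $d\ge2$ and every coefficient field,
\[2e^{-\pi^2/(4d)}\le\theta_d\le2e^{-(\ln 2)/d}.\]
\end{theorem}

\begin{remark}
The lower bound is proved for the absolute value of the reduced Euler characteristic, so Theorem~\ref{thm:main} holds for that invariant too. By Alexander duality, it also holds for complexes in which every maximal face omits at most $d$ vertices.
\end{remark}

\subsection{Overview and contributions}
Section~\ref{sec:background} fixes notation and bounds the Betti numbers of joins of skeleta.

In Section~\ref{sec:upper}, we prove that $\sum_k\beta_{k-1}(K)y^k\le(1+y)^{n-n/d}$ for all $K\in\FF(n,d)$ and $y>0$ (Theorem~\ref{thm:upper}). This bounds each Betti number separately and gives the upper bound in Theorem~\ref{thm:main}. It improves \eqref{eq:old} for every $d\ge 3$; for example, the bound on $\theta_3$ drops from $1.840$ to $1.588$.

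In Section~\ref{sec:lower}, we prove the lower bound (Theorem~\ref{thm:lower}). We deduce that Conjecture~\ref{conj:A} fails, and that it cannot be repaired by using other skeleta (Corollary~\ref{cor:false}).

In Section~\ref{sec:ideals}, we turn to free resolutions. We transfer Theorem~\ref{thm:main} to squarefree monomial ideals (Corollary~\ref{cor:ideals}). We then find the exact growth rate for edge ideals (Theorem~\ref{thm:edge}), which \cite[Table 1]{Adamaszek} places between $2.299$ and $2.320$.

Section~\ref{sec:discussion} lists what remains open.

\subsection{Related work}
\label{sec:related}
Our starting point is the argument by which Beers and Botnan \cite[Section 3]{BB}, adapting \cite{Adamaszek}, show that Tur\'an graphs maximize each Betti number of a flag complex. They apply the inequality between a complex, a vertex deletion and a link repeatedly, to the non-neighbours of one vertex, until a cone is left. They keep track of the homological degree throughout. Adiprasito, Nevo and Tancer \cite{ANT} use the same recursion for graphs with a forbidden induced subgraph. We run it on the vertices of a missing face. A direct use of the recursion gives only $t_d$. We do better by reserving a set of vertices on which cones can appear, and averaging over that set.

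The way we count the surviving branches comes from circuit complexity. It is modelled on Razborov's proof \cite{Razborov} of H\aa stad's switching lemma \cite{Hastad86}. A complex in $\FF(n,d)$ is the set of solutions of a monotone CNF formula of width $d$, and its Euler characteristic measures the correlation of that formula with parity. This correlation is known to be at most $2^{-\Omega(n/d)}$ \cite{Hastad14,IMP}, and the exponent $n-n/d$ appears in the bound of Paturi, Pudl\'ak and Zane on isolated solutions \cite{PPZ}. Decision trees bound Betti numbers \cite{Forman}, so an estimate $\theta_d\le2-\Omega(1/d)$ could also be assembled from this literature. Theorem~\ref{thm:upper} gives an explicit form that is sensitive to the degree.

For arbitrary CNF formulas, the correlation bound is matched by disjoint parity checks. These are not monotone and define no simplicial complex. Their monotone substitutes are the skeleta of Conjecture~\ref{conj:A}, which lose a factor $\log d$ in the exponent. To our knowledge, Theorem~\ref{thm:lower} is the first construction that avoids this loss. Random monotone formulas of the kind we use were studied by Talagrand \cite{Talagrand}, and Mellin transforms are a standard tool for alternating binomial sums \cite{FS}.

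The proof of Theorem~\ref{thm:edge} uses Zykov's symmetrization \cite{Zykov}. Kozlov \cite{Kozlov} showed that complete multipartite graphs are extremal for linear functions of the face and Betti numbers of a flag complex. We need a similar statement for sums over all induced subcomplexes.

\section{Background}
\label{sec:background}
{\bf Simplicial Complexes:}
A complex $K$ on a finite set $V$ is a family of subsets of $V$, called faces, that is closed under taking subsets. A \emph{missing face} is a minimal subset of $V$ that is not in $K$. We let $\FF(n,d)$ consist of the complexes $K\ni\emptyset$ on an $n$-element set whose missing faces have at most $d$ elements. Missing faces with one element are allowed. Discarding such elements changes no homology and only lowers $n$, so this convention does not affect $\theta_d$ or Conjecture~\ref{conj:A}.

For $v\in V$, the deletion and the link are the following complexes on $V\setminus\{v\}$:
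\[K-v=\{\tau\in K: v\notin\tau\},\qquad \lk_K(v)=\{\tau\in K-v:\tau\cup\{v\}\in K\}.\]
The link may be the \emph{void} complex, which has no faces at all. We write $K[W]$ for the subcomplex induced on $W\subseteq V$, and $K*L$ for the join. The flag complex of a graph $G$ is denoted $X(G)$.

{\bf Homology:}
We fix a field $\mathbf{k}$ and let $\beta_k(K)=\dim\tilde H_k(K;\mathbf k)$. Thus $\beta_{-1}(\{\emptyset\})=1$, and all Betti numbers of the void complex are zero. The \emph{Poincar\'e polynomial} of $K$ is
\[P_K(y)=\sum_{k\ge0}\beta_{k-1}(K)\,y^k.\]
Then $b(K)=P_K(1)$. By the Euler--Poincar\'e formula, $\chi(K)\coloneqq\sum_{\sigma\in K}(-1)^{|\sigma|}$ equals $P_K(-1)$, and so $|\chi(K)|\le b(K)$.

{\bf Free Resolutions:}
The missing faces of $K$ are the minimal generators of its Stanley--Reisner ideal $I_K\subseteq S=\mathbf k[x_v:v\in V]$. So $\FF(n,d)$ corresponds to the proper squarefree monomial ideals in $n$ variables that are generated in degree at most $d$. Hochster's formula \cite[Corollary 5.12]{MS} states that the graded Betti numbers of $S/I_K$ are $\sum_{|W|=j}\beta_{j-i-1}(K[W])$. The total rank of the minimal free resolution is therefore
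\[B(K)=\sum_{W\subseteq V}b(K[W]).\]

\subsection{Elementary homological properties}
The next two lemmas are standard. Proofs are in Appendix~\ref{app:proofs}.

\begin{lemma}\label{lem:link}
Let $K$ be a complex on $V$ and let $v\in V$. For all $k$,
\[\beta_k(K)\le\beta_k(K-v)+\beta_{k-1}(\lk_K(v)).\]
Equality holds for all $k$ if the inclusion $\lk_K(v)\subseteq K-v$ induces zero in reduced homology.
\end{lemma}

\begin{lemma}\label{lem:join}
We have $P_{K*L}=P_KP_L$ and $B(K*L)=B(K)B(L)$.
\end{lemma}

The missing faces of $K*L$ are those of $K$ and those of $L$. Hence the maxima of $b$ and of $B$ over $\FF(n,d)$ are supermultiplicative in $n$. By Fekete's lemma, the limits $\theta_d$ and
\[\eta_d\coloneqq\lim_{n\to\infty}\ \max_{K\in\FF(n,d)}B(K)^{1/n}\]
exist and equal the corresponding suprema. The complex $\{\emptyset\}$ shows that $\theta_d\ge1$ and $\eta_d\ge2$.

\subsection{Skeleta of simplices}
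\begin{definition}
For $1\le j\le N$, let $\Delta_{N,j}$ be the complex of all subsets of $\{1,\dots,N\}$ with fewer than $j$ elements.
\end{definition}

This complex lies in $\FF(N,d)$ exactly when $j\le d$, and $b(\Delta_{N,j})=\binom{N-1}{j-1}$. The joins of complexes $\Delta_{N,2}$ include the flag complexes of the Tur\'an graphs. The constant $c_d$ is the growth rate of joins of copies of $\Delta_{2d+1,d}$. By Lemma~\ref{lem:join}, every join $K\in\FF(n,d)$ of skeleta has $b(K)\le\sigma_d^{\,n}$, where
\[\sigma_d\coloneqq\sup\bigl\{b(\Delta_{N,j})^{1/N}: 1\le j\le\min(N,d)\bigr\}.\]
The following computation is also deferred to Appendix~\ref{app:proofs}.

\begin{proposition}\label{prop:skeleta}
For $d\ge3$ we have $c_d\le\sigma_d\le 2\exp\bigl(-\frac{\ln(4d)}{8d}\bigr)$. For $d\ge33$ we have $c_d<\sigma_d$.
\end{proposition}

The second assertion shows that the skeleton in Conjecture~\ref{conj:A} is not always the best one. The substantial question is whether some join of skeleta is extremal, as it is for flag complexes.

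\section{An upper bound on \texorpdfstring{$\beta_k(K)$}{bk(K)}}
\label{sec:upper}
Throughout this section, $K\ni\emptyset$ is a complex on a set $V$ with $n$ elements, and $y>0$. Fix a linear order on $V$ and another on the missing faces. For $Y\subseteq V$ with $Y\notin K$, let $F(Y)$ be the first missing face contained in $Y$.

The intermediate complexes in our recursion are indexed by pairs $U\subseteq Y\subseteq V$. The elements outside $Y$ have been deleted, links have been taken at the elements of $Y\setminus U$, and $U$ is undecided. Put
\[K(Y,U)=\{\tau\subseteq U:\tau\cup(Y\setminus U)\in K\},\qquad Q(Y,U)=y^{|Y\setminus U|}\,P_{K(Y,U)}(y).\]
Then $Q(V,V)=P_K(y)$. For $u\in U$, the deletion and the link of $u$ in $K(Y,U)$ are $K(Y\setminus\{u\},U\setminus\{u\})$ and $K(Y,U\setminus\{u\})$. So Lemma~\ref{lem:link} gives
\begin{equation}\label{eq:branch}
Q(Y,U)\le Q(Y\setminus\{u\},U\setminus\{u\})+Q(Y,U\setminus\{u\}).
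\end{equation}

\begin{definition}\label{def:run}
A \emph{run} from $Y\subseteq V$ is a sequence $(E_1,\dots,E_z)$ of nonempty subsets of $V$, with $z\ge0$, such that the sets $Y_0=Y$ and $Y_i=Y_{i-1}\setminus\{\max E_i\}$ satisfy
\[Y_{i-1}\notin K\ \text{ and }\ E_i\subseteq F(Y_{i-1})\quad(1\le i\le z),\qquad Y_z\in K.\]
The run \emph{covers} $U$ if the sets $E_i$ are pairwise disjoint and have union $U$.
\end{definition}

Note that $|Y_z|=|Y|-z$. If $Y\in K$, then the only run from $Y$ is the empty one, and it covers only $\emptyset$. The next lemma says that runs record the branches of the recursion that do not end in a cone or in the void complex.

\begin{lemma}\label{lem:runs}
For all $U\subseteq Y\subseteq V$,
\[Q(Y,U)\le\sum y^{|Y|-z},\]
where the sum is over the runs $(E_1,\dots,E_z)$ from $Y$ that cover $U$.
\end{lemma}
\begin{proof}
We use induction on $|Y|$. If $Y\in K$, then $K(Y,U)$ is the full simplex on $U$. It is a cone when $U\ne\emptyset$, and then $Q(Y,U)=0$. When $U=\emptyset$, we have $Q(Y,U)=y^{|Y|}$, which is the term of the empty run. This includes the case $Y=\emptyset$.

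Suppose that $Y\notin K$. Write $F(Y)\cap U=\{u_1<\dots<u_t\}$, where $t\ge0$, and let $D_j=\{u_1,\dots,u_j\}$. Applying \eqref{eq:branch} to $u_1,\dots,u_t$ in turn gives
\[Q(Y,U)\le Q(Y,U\setminus D_t)+\sum_{j=1}^tQ(Y\setminus\{u_j\},U\setminus D_j).\]
The set $Y\setminus(U\setminus D_t)$ contains $F(Y)$. Hence $K(Y,U\setminus D_t)$ is void, and the first term vanishes. Apply the induction hypothesis to the other terms. If $(E_1,\dots,E_z)$ is a run from $Y\setminus\{u_j\}$ that covers $U\setminus D_j$, then $(D_j,E_1,\dots,E_z)$ is a run from $Y$ that covers $U$. Both runs contribute $y^{|Y|-1-z}$, and all runs from $Y$ obtained in this way are distinct.
\end{proof}

The definition of a run does not mention $U$. This is what makes it profitable to sum over all $U$.

\begin{theorem}\label{thm:upper}
Let $a\colon V\to[0,\infty)$ satisfy $\sum_{v\in F}a(v)\le1$ for every missing face $F$ of $K$, and let $\alpha=\sum_{v\in V}a(v)$. Then, for all $y>0$,
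\[P_K(y)\le(1+y)^{n-\alpha}.\]
In particular, $P_K(y)\le(1+y)^{n-n/d}$ for every $K\in\FF(n,d)$.
\end{theorem}
\begin{proof}
For $E\subseteq V$, put $\omega(E)=\prod_{v\in E}\bigl((1+y)^{a(v)}-1\bigr)\ge0$. Expanding products, we find
\begin{equation}\label{eq:weights}
\sum_{U\subseteq V}\omega(U)=(1+y)^{\alpha},\qquad\sum_{\emptyset\ne E\subseteq F}\omega(E)\le y\quad\text{for every missing face }F.
\end{equation}
Let $R(Y)$ be the sum of $\prod_{i=1}^z\bigl(\omega(E_i)/y\bigr)$ over all runs $(E_1,\dots,E_z)$ from $Y$. If $Y\in K$, then $R(Y)=1$. Otherwise,
\[R(Y)=\sum_{\emptyset\ne E\subseteq F(Y)}\frac{\omega(E)}{y}\,R(Y\setminus\{\max E\}).\]
By \eqref{eq:weights} and induction on $|Y|$, we get $R(Y)\le1$ for all $Y$.

Now fix $U\subseteq V$. Starting from $Q(V,V)$ and applying \eqref{eq:branch} to every element outside $U$, we obtain
\[P_K(y)\le\sum_{Y:\,U\subseteq Y\subseteq V}Q(Y,U).\]
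Multiply by $\omega(U)$, sum over $U$, and use Lemma~\ref{lem:runs}. A run covers at most one set $U$, and in that case $\omega(U)=\prod_i\omega(E_i)$. Therefore
\[(1+y)^{\alpha}P_K(y)\le\sum_{Y\subseteq V}y^{|Y|}R(Y)\le(1+y)^n.\]
For the last assertion of the theorem, take $a(v)=1/d$ for all $v$.
\end{proof}

\begin{corollary}\label{cor:upper}
Let $K\in\FF(n,d)$ and $N=n-n/d$. Then $b(K)\le2^{N}$, and
\[\beta_{k-1}(K)\le\frac{N^N}{k^k(N-k)^{N-k}}\qquad\text{for }0<k<N.\]
In particular, $\theta_d\le2^{1-1/d}$.
\end{corollary}
\begin{proof}
Take $y=1$ and $y=k/(N-k)$ in Theorem~\ref{thm:upper}.
\end{proof}

\begin{example}
Letting $y\to\infty$ shows that $\beta_{k-1}(K)=0$ for $k>n-n/d$, which recovers \cite[Proposition 5.4]{Adamaszek}. If $d$ divides $n$, then the join of $n/d$ copies of the sphere $\Delta_{d,d}$ has $P_K(y)=y^{n-n/d}$. So no smaller exponent in Theorem~\ref{thm:upper} is valid for all $y$.
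\end{example}

\section{A lower bound on the maximum value of \texorpdfstring{$b(K)$}{b(K)}}
\label{sec:lower}
The block $\Delta_{2d+1,d}$ has $b\approx2^{2d+1}/\sqrt d$, up to a constant factor. A join of such blocks therefore loses a factor of order $\sqrt d$ for every $2d+1$ vertices, which is the source of the $\log d$ in $2-c_d$. We avoid this by scattering the missing faces over the whole vertex set.

\begin{definition}\label{def:random}
Let $|V|=n$ and $t\ge0$. Mark each ordered $d$-tuple in $V^d$ independently with probability $1-e^{-t}$. Let $K_t$ consist of the sets $\sigma\subseteq V$ such that no marked tuple lies in $\sigma^d$.
\end{definition}

Every missing face of $K_t$ is the set of entries of a marked tuple, so $K_t\in\FF(n,d)$. A set with $w$ elements is a face with probability $e^{-tw^d}$. Thus, for every $W\subseteq V$ with $m$ elements,
\begin{equation}\label{eq:mean}
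\E\,\chi(K_t[W])=f_m(t)\coloneqq\sum_{w=0}^m(-1)^w\binom mw e^{-tw^d}.
\end{equation}
This sum involves heavy cancellation, and we do not estimate it at any particular $t$. We integrate it against $t^{i\tau}$ instead, with $\tau$ chosen so that the resulting phase offsets the sign $(-1)^w$ near $w=m/2$. The next lemma shows that the cancellation then disappears.

\begin{lemma}\label{lem:phase}
Fix $d\ge1$. For all sufficiently large $m$, the sum
\[T_m=\sum_{w=1}^m(-1)^w\binom mw w^{-d-i\pi m/2}\]
satisfies $|T_m|\ge2^mm^{-d}$.
\end{lemma}
\begin{proof}
Let $X$ be binomial with parameters $m$ and $1/2$, and put $Z=(2X-m)/\sqrt m$, so that $2X/m=1+Z/\sqrt m$. Define $g=0$ if $X=0$, and otherwise
\[g=\Bigl(1+\frac Z{\sqrt m}\Bigr)^{-d}\exp\biggl(\frac{i\pi m}{2}\Bigl(\frac Z{\sqrt m}-\ln\Bigl(1+\frac Z{\sqrt m}\Bigr)\Bigr)\biggr).\]
Since $(-1)^X=e^{i\pi m/2}e^{i\pi\sqrt mZ/2}$, we have $|T_m|=2^m(2/m)^d\,|\E g|$.

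On the event $|Z|\le m^{1/10}$, Taylor's formula gives $g=e^{i\pi Z^2/4}+O(m^{-1/5})$. The complementary event has probability at most $2\exp(-m^{1/5}/2)$ by Hoeffding's inequality, and $|g|\le m^d$ always. Hence $\E g=\E e^{i\pi Z^2/4}+o(1)$. By the central limit theorem, this converges to
\[\frac1{\sqrt{2\pi}}\int_{-\infty}^\infty e^{i\pi z^2/4-z^2/2}\,dz=(1-i\pi/2)^{-1/2}.\]
The limit has modulus $(1+\pi^2/4)^{-1/4}>1/2$. So $|T_m|\ge2^{m-1}(2/m)^d\ge2^mm^{-d}$ for large $m$.
\end{proof}

Put $\lambda_d=2e^{-\pi^2/(4d)}$. Then $\lambda_d>1$ for $d\ge4$, and $\lambda_d<1$ for $d\le3$.

\begin{proposition}\label{prop:mellin}
Fix $d\ge4$. For every sufficiently large $m$, there is $t\ge0$ such that $|f_m(t)|\ge\lambda_d^{\,m}\,m^{-d-3}$.
\end{proposition}
\begin{proof}
Let $\tau=\pi m/(2d)$. For $c>0$ we have $\int_0^\infty e^{-ct}t^{i\tau}\,dt=\Gamma(1+i\tau)\,c^{-1-i\tau}$. Applying this with $c=w^d$ for $1\le w\le m$ gives
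\[\int_0^\infty\bigl(f_m(t)-1\bigr)\,t^{i\tau}\,dt=\Gamma(1+i\tau)\,T_m.\]
By the reflection formula, $|\Gamma(1+i\tau)|^2=\pi\tau/\sinh(\pi\tau)$, which is at least $e^{-\pi\tau}$ for $\tau\ge1$. Together with Lemma~\ref{lem:phase}, this shows that for large $m$
\[\int_0^\infty|f_m(t)-1|\,dt\ge e^{-\pi\tau/2}\,2^mm^{-d}=\lambda_d^{\,m}m^{-d}.\]
Since $|f_m(t)-1|\le2^me^{-t}$, the range $t\ge m^2$ contributes at most $2^me^{-m^2}\le1$ to the integral. Hence some $t\in[0,m^2]$ has
\[|f_m(t)-1|\ge m^{-2}\bigl(\lambda_d^{\,m}m^{-d}-1\bigr).\]
As $\lambda_d>1$, the right-hand side exceeds $1+\lambda_d^{\,m}m^{-d-3}$ for large $m$.
\end{proof}

\begin{theorem}\label{thm:lower}
Fix $d\ge4$. For every sufficiently large $n$, there is $K\in\FF(n,d)$ with
\[b(K)\ge|\chi(K)|\ge\bigl(2e^{-\pi^2/(4d)}\bigr)^n\,n^{-d-3}.\]
\end{theorem}
\begin{proof}
Choose $t$ by Proposition~\ref{prop:mellin} with $m=n$. By \eqref{eq:mean}, we have $\E|\chi(K_t)|\ge|f_n(t)|$. So some outcome of $K_t$ has the required property.
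\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound is in Corollary~\ref{cor:upper}. For $d\ge4$, the lower bound follows from Theorem~\ref{thm:lower} on taking $n$th roots. For $d\le3$, we have $\theta_d\ge1>\lambda_d$.
\end{proof}

\begin{corollary}\label{cor:false}
Conjecture~\ref{conj:A} is false for every $d\ge33$. For all sufficiently large $d$ we have $\theta_d>\sigma_d$, so joins of skeleta fall short of the maximum by a factor exponential in $n$. More precisely,
\[\frac{\ln(2/\sigma_d)}{\ln(2/\theta_d)}\ge\frac{\ln(4d)}{2\pi^2}\qquad\text{for all }d\ge3.\]
\end{corollary}
\begin{proof}
Combine Proposition~\ref{prop:skeleta} with Theorem~\ref{thm:main}.
\end{proof}

\section{The maximum value of \texorpdfstring{$B(K)$}{B(K)}}
\label{sec:ideals}
Both of our bounds apply to all induced subcomplexes at once. They therefore pass to free resolutions.

\begin{corollary}\label{cor:ideals}
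For every $d\ge2$,
\[1+2e^{-\pi^2/(4d)}\le\eta_d\le1+2^{1-1/d}.\]
\end{corollary}
\begin{proof}
If $K\in\FF(n,d)$ and $W\subseteq V$, then $K[W]\in\FF(|W|,d)$. Summing the bound of Corollary~\ref{cor:upper} over $W$ gives $B(K)\le(1+2^{1-1/d})^n$.

For $d\le3$, the lower bound holds because $\eta_d\ge2$. Let $d\ge4$ and $m=\lfloor n\lambda_d/(1+\lambda_d)\rfloor$, and choose $t$ for this $m$ by Proposition~\ref{prop:mellin}. By \eqref{eq:mean} and Stirling's formula,
\[\E\,B(K_t)\ge\binom nm|f_m(t)|\ge\binom nm\lambda_d^{\,m}m^{-d-3}=(1+\lambda_d)^{n-o(n)}.\qedhere\]
\end{proof}

For $d=2$ we can determine the rate exactly. Here $I_{X(G)}$ is the edge ideal of the complement of $G$. Given real numbers $\gamma_{k,j}\ge0$, consider
\[\Phi(G)=\sum_{W\subseteq V(G)}\ \sum_{k\ge-1}\gamma_{k,|W|}\,\beta_k\bigl(X(G[W])\bigr).\]
Each graded Betti number of $S/I_{X(G)}$ has this form, and so does $B(X(G))$.

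Two distinct vertices are \emph{twins} if they have the same set of neighbours. For non-adjacent vertices $u\neq v$, let $G^u$ be obtained from $G$ by changing the edges at $v$ so that $v$ becomes a twin of $u$. Define $G^v$ symmetrically.

\begin{lemma}\label{lem:twins}
We have $\Phi(G^u)+\Phi(G^v)\ge2\Phi(G)$.
\end{lemma}
\begin{proof}
Fix $A\subseteq V(G)\setminus\{u,v\}$. We compare the contributions of the four sets $W$ with $W\setminus\{u,v\}=A$. Write $K_u$, $K_v$ and $K_{uv}$ for the subcomplexes of $X(G)$ induced on $A\cup\{u\}$, $A\cup\{v\}$ and $A\cup\{u,v\}$.

The set $A$ contributes equally to the two sides. In $X(G^u)$, both $A\cup\{u\}$ and $A\cup\{v\}$ induce copies of $K_u$. In $X(G^v)$, both induce copies of $K_v$. So these two sets together also contribute equally to the two sides.

It remains to treat $W=A\cup\{u,v\}$. Let $L_u=\lk_{K_u}(u)$ and $L_v=\lk_{K_v}(v)$. In $X(G^u[W])$, the deletion of $v$ is $K_u$ and the link of $v$ is $L_u$. The inclusion $L_u\subseteq K_u$ factors through a cone with apex $u$, so it induces zero in reduced homology. By the equality case of Lemma~\ref{lem:link}, and by symmetry,
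\[\beta_k\bigl(X(G^u[W])\bigr)=\beta_k(K_u)+\beta_{k-1}(L_u),\qquad\beta_k\bigl(X(G^v[W])\bigr)=\beta_k(K_v)+\beta_{k-1}(L_v).\]
Since $u$ and $v$ are non-adjacent, Lemma~\ref{lem:link} applied to $K_{uv}$ at $v$ and at $u$ gives
\[\beta_k(K_{uv})\le\beta_k(K_u)+\beta_{k-1}(L_v),\qquad\beta_k(K_{uv})\le\beta_k(K_v)+\beta_{k-1}(L_u).\]
Adding these two inequalities completes the proof.
\end{proof}

\begin{theorem}\label{thm:edge}
Among graphs on $n$ vertices, $\Phi$ attains its maximum at a complete multipartite graph. Every graph $G$ on $n$ vertices satisfies
\[B(X(G))\le1794^{n/9},\]
with equality if $G$ is complete multipartite with all classes of size $9$. Consequently, $\eta_2=1794^{1/9}$.
\end{theorem}
\begin{proof}
Among the graphs that maximize $\Phi$, choose $G$ with as many pairs of twins as possible. Suppose that two non-adjacent vertices $u,v$ are not twins. Let their twin classes have sizes $p$ and $q$, where we may assume $p\ge q$. By Lemma~\ref{lem:twins}, the graph $G^u$ also maximizes $\Phi$. Every pair of twins of $G$ that avoids $v$ is a pair of twins of $G^u$. The vertex $v$ lies in $q-1$ pairs of twins in $G$, and in at least $p$ pairs in $G^u$. This contradicts the choice of $G$. So all non-adjacent pairs are twins, and $G$ is complete multipartite.

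If the classes of $G$ have sizes $s_1,\dots,s_r$, then Lemma~\ref{lem:join} gives $B(X(G))=\prod_ih(s_i)$, where
\[h(s)=1+\sum_{j=1}^s\binom sj(j-1)=2^{s-1}(s-2)+2.\]
The values $h(1),\dots,h(9)$ are $1,2,6,18,50,130,322,770,1794$. Let $\rho=1794^{1/9}>2.298$. For $s\le8$ one checks that $h(s)<2.298^s$, the closest case being $770<777$. For $s\ge9$,
\[\frac{h(s+1)}{h(s)}\le\frac{2(s-1)}{s-2}\le\frac{16}7<\rho.\]
Hence $h(s)\le\rho^s$ for all $s$, with equality at $s=9$. This proves the bound and the equality case.

Finally, every complex in $\FF(n,2)$ is a flag complex together with some one-element missing faces. Each of these multiplies $B$ by $2<\rho$. So $\eta_2=\rho$.
\end{proof}

The graphs with classes of size $9$ are those of \cite[Example 6.5]{Adamaszek}. Theorem~\ref{thm:edge} shows that this construction is optimal.

\section{Discussion}
\label{sec:discussion}
Theorem~\ref{thm:main} determines the order of $2-\theta_d$, but not the leading constant. It places $d\ln(2/\theta_d)$ between $\ln2\approx0.69$ and $\pi^2/4\approx2.47$. The recursion of Section~\ref{sec:upper} ignores all cancellation between different runs, so we expect that it is the upper bound on $\theta_d$ that can be improved.

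\begin{conjecture}
As $d\to\infty$, we have $d\ln(2/\theta_d)\to\pi^2/4$.
\end{conjecture}

Skeleta may well be extremal for small $d$. Our arguments do not decide Conjecture~\ref{conj:A} for $3\le d\le32$, and we have not tried to optimize the number $33$. In the first open case, the bounds are now $15^{1/7}\le\theta_3\le2^{2/3}$, or roughly $1.472\le\theta_3\le1.588$.

The complexes of Section~\ref{sec:lower} are not explicit, and an explicit family with growth rate $2-O(1/d)$ would be of interest. Our method also gives no information on their number of maximal faces. Maximizing that number over $\FF(n,d)$ is a separate problem, studied for $d=3$ in \cite{LT}.

\appendix
\section{Proofs from Section~\ref{sec:background}}
\label{app:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:link}]
The augmented chain complex of $K-v$ is a subcomplex of that of $K$. The quotient has a basis of faces containing $v$, and is the augmented chain complex of $\lk_K(v)$ shifted by one degree. We obtain an exact sequence
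\[\tilde H_k(\lk_K(v))\to\tilde H_k(K-v)\to\tilde H_k(K)\to\tilde H_{k-1}(\lk_K(v))\to\tilde H_{k-1}(K-v),\]
whose two outer maps are induced by inclusion, up to sign. Both assertions follow.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:join}]
Grade augmented chain complexes by the number of vertices in a face. Then the chain complex of $K*L$ is the tensor product of those of $K$ and $L$, and the K\"unneth formula gives $P_{K*L}=P_KP_L$. The induced subcomplexes of $K*L$ are the joins $K[W]*L[W']$. Summing over $W$ and $W'$ gives the formula for $B$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:skeleta}]
The inequality $c_d\le\sigma_d$ holds by definition. Let $j\le\min(N,d)$, and put $r=b(\Delta_{N,j})^{1/N}$. We use $b(\Delta_{N,j})\le\binom Nj$.
\begin{itemize}
\item If $N\le2$, then $r\le1$.
\item If $3\le N\le4d$, then $\binom Nj\le2^N/\sqrt N$. Since $(\ln N)/N$ is decreasing for $N\ge3$, we get $r\le2\exp\bigl(-\frac{\ln(4d)}{8d}\bigr)$.
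\item If $N>4d$, then $j<N/4$. From $\binom Nj3^{-j}\le(4/3)^N$ we get $r\le\frac43\cdot3^{1/4}<1.76$.
\end{itemize}
For $d\ge3$ we have $2\exp\bigl(-\frac{\ln(4d)}{8d}\bigr)>1.8$. This proves the first assertion.

For the second, put $m=2d+1$. Then
\[b(\Delta_{m+1,d})=\binom{2d+1}{d-1}=c_d^{\,m}\cdot\frac{2}{1+3/m}.\]
So it suffices to show that $2/(1+3/m)>c_d$. For $d\ge33$ we have $\pi d>e^6/4$, and hence
\[\Bigl(\frac2{1+3/m}\Bigr)^m>2e^{-3}\,4^d>\frac{4^d}{\sqrt{\pi d}}\ge\binom{2d}{d}>c_d^{\,m}.\qedhere\]
\end{proof}

\end{document}
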